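# Coproducts over sets are exact in all degrees: stable AB4 and additivity of homology in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaten proved in homotopy type theory that coproducts of modules indexed by an arbitrary set are exact. We prove the stronger statement that homotopy groups of spectra commute with such coproducts. It follows that all higher derived coproducts of modules vanish, and that homology satisfies the additivity axiom, which answers a question of Graham. We also determine exactly the 1-types over which colimits of $R$-modules are exact, and we extend Flaten's theorem on AB5 categories to those types.

## 1. Introduction

We work in the type theory of the HoTT Book [UF], with univalence, pushouts and truncations. We assume no excluded middle, choice, resizing or Whitehead principle. "There exists" means mere existence, index types are small, and abelian categories are univalent. An *AB5 category* is an abelian category with set-indexed coproducts and exact filtered colimits.

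### Previous results

Harting [Har] proved that internal coproducts of abelian groups are exact in any elementary topos with a natural numbers object. Flaten [Fla] proved in HoTT that module categories satisfy AB5, and that in every AB5 category the functor $\bigoplus_X$ is exact for every set $X$ (axiom AB4). The difficulty is that $X$ need not have decidable equality. He also showed that colimits of abelian groups over $B(\mathbb Z/2)$ are not exact.

The homotopical counterpart was posed by Graham [Gra, Question 4.1]: for a set $X$ and pointed types $Y_x$, is
$$\textstyle\bigoplus_{x:X}\tilde H_n(Y_x)\to \tilde H_n\big(\bigvee_{x:X}Y_x\big)$$
an isomorphism? The closest results I know are the following.

- The Blakers–Massey theorem [HFLL] handles finite $X$.
- The theorem of Sojakova, van Doorn and Rijke on sequential colimits [SvDR] extends this to $X=\mathbb N$.
- Sattler [Sat] announced filtered-colimit arguments about the free higher group on a set, valid for each externally fixed truncation level.
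- Wärn [Wär] described the path spaces of pushouts. His results imply that a set-indexed wedge of 1-types is a 1-type.

I know of no earlier proof in HoTT of additivity for arbitrary sets, or of the vanishing of all higher homology of a set.

### New results

For a type $X$ and pointed types $(Y_x,y_x)$, the *wedge* $\bigvee_XY$ is the pushout of $1\leftarrow X\to\sum_xY_x$.

For a set $X$, let $HX$ be Harting's precategory. Its objects are maps $\xi:\mathrm{Fin}\,\ell\to X$, and its morphisms are maps of finite sets over $X$.

A *prespectrum* $E$ is a sequence of pointed types with pointed maps $E^j\to\Omega E^{j+1}$. Its homotopy groups are $\pi_nE=\operatorname{colim}_j\pi_{n+j}E^j$.

**Theorem A.** Let $X$ be any set and $Y$ a family of pointed types over $X$.

1. For every $k\ge1$, the canonical map
$$\textstyle\operatorname{colim}_{\xi:HX}\ \pi_k\big(\bigvee_iY_{\xi(i)}\big)\to\pi_k\big(\bigvee_XY\big)$$
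is an isomorphism.
2. If every $Y_x$ is $(m-1)$-connected, then $\bigoplus_x\pi_kY_x\to\pi_k(\bigvee_XY)$ is an isomorphism for $2\le k\le 2m-2$.
3. (Stable AB4.) Let $E_x\to E$, for $x:X$, be maps of prespectra exhibiting each $E^j$ as $\bigvee_xE_x^j$. Then $\bigoplus_x\pi_nE_x\to\pi_nE$ is an isomorphism for every $n:\mathbb Z$.

For a 1-type $X$ and $M:X\to\mathrm{Ab}$, define the *derived colimits*, or homology with local coefficients, by
$$\textstyle H_n(X;M)=\operatorname{colim}_m\pi_{n+m}\big(\bigvee_{x:X}K(M_x,m)\big).$$
Then $H_0(X;M)=\operatorname{colim}_XM$, and short exact sequences of coefficients give long exact sequences (Lemma 6.1).

**Corollary B.** Let $X$ be any set.

1. $H_n(X;M)=0$ for all $n\ge1$ and all $M$.
2. Reduced homology with coefficients in any prespectrum takes wedges over $X$ to direct sums. Thus Graham's question has a positive answer.

To compare with [Fla], take a short exact sequence $0\to M'\to M\to M''\to0$ of families of modules. Flaten's theorem says that the connecting map $H_1(X;M'')\to\bigoplus_XM'$ is zero. Corollary B says that its domain, and every higher group, is zero. This in turn is the Eilenberg–Mac Lane case of Theorem A(3).

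The second theorem replaces the hypothesis "$X$ is a set" by a necessary and sufficient one. A *finite group* means a group structure on some $\mathrm{Fin}\,\ell$.

**Theorem C.** Let $X$ be a 1-type and $R$ a ring with $0\ne1$. The following are equivalent.

- **(a)** The functor $\operatorname{colim}_X:\mathrm{Mod}_R^X\to\mathrm{Mod}_R$ is exact.
- **(b)** $H_n(X;M)=0$ for all $n\ge1$ and all $M:X\to\mathrm{Mod}_R$.
- **(c)** For all $x:X$ and $g_1,\dots,g_r:\pi_1(X,x)$, there exist a finite group $\Gamma$ whose order is a unit in $R$ and a homomorphism $\Gamma\to\pi_1(X,x)$ whose image contains every $g_i$.
- **(d)** The functor $\operatorname{colim}_X$ is exact in every AB5 category in which each positive integer that is a unit of $R$ acts invertibly on all objects.

For $R=\mathbb Z$, condition (c) says that $X$ is a set. So Theorem C contains Flaten's theorem on AB5 categories, which is used in its proof, together with the converse.

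### Method and credit

For ordinary spaces in classical mathematics, Theorem A is a standard consequence of compactness of spheres. Likewise (a)⇔(c) is classically the criterion for a group to have homological dimension zero [Bie]. As in [Fla], the content here is that the statements are provable in HoTT.

The obstacle to Theorem A is that a colimit of *types* over $HX$ involves infinitely many coherences. We never form that colimit. Instead we use diagrams with no coherence data, and ask that spheres in them eventually become null. This is modelled on local lifting conditions for simplicial presheaves [DI].

The key result, Theorem 4.1, says that this condition is stable under cobase change. It is proved by induction on the dimension, using Wärn's zigzag construction once in each dimension. Iterating that construction is suggested in [Wär, §8], and the induction step is analogous to the décalage of acyclic classes in [ABFJ]. All inductions are internal to the type theory.

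## 2. Results we use

A map is $r$-connected if its fibres are. We use pasting of pushouts, the flattening lemma and the long exact sequence of a fibration [UF], together with the following facts.

**(F1)** An $r$-connected pointed map induces isomorphisms on $\pi_k$ for $k\le r$. Conversely, a pointed map of connected types is $r$-connected if it induces such isomorphisms and a surjection on $\pi_{r+1}$. The $r$-connected maps are stable under cobase change, and suspension raises connectivity by one [UF, Chapters 7–8].

**(F2)** (Blakers–Massey [HFLL].) If $A\to B$ is $p$-connected and $A\to C$ is $q$-connected, with pushout $D$, then $A\to B\times_DC$ is $(p+q)$-connected. This includes Freudenthal's theorem.

**(F3)** The join of a $p$-connected and a $q$-connected type is $(p+q+2)$-connected [Bru]. For a fibre sequence $F\to E\to Z$, flattening shows that the map $\operatorname{cofib}(F\to E)\to Z$ has fibre $F*\Omega Z$ over the base point (Ganea's theorem).

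**(F4)** For a sequence $Y_0\to Y_1\to\cdots$ and $a,b:Y_0$, the canonical map $\operatorname{colim}_j(a_j=b_j)\to(a_\infty=b_\infty)$ is an equivalence [SvDR]. The colimit of a sequence agrees with the colimits of its tails and of its even and odd subsequences; see also [Šte].

**(F5)** Pointed maps $\bigvee_XY\to T$ correspond to families of pointed maps $Y_x\to T$. Hence $\bigvee_{x:X}\bigvee_{z:Z_x}\simeq\bigvee_{\sum_xZ_x}$, and wedges commute with cofibres and suspension. They commute with $-\wedge K$ by the smash adjunction [vD, §4.3]. A wedge of maps is a cobase change of the map of total spaces. So wedges preserve $r$-connected maps and $r$-connected types.

**(F6)** From [Fla, §§2–3]: filtered colimits of groups and modules are computed on underlying sets. For a set $X$, the precategory $HX$ is filtered, and
$$\textstyle\bigoplus_XM=\operatorname{colim}_{\xi:HX}\bigoplus_iM_{\xi(i)}.$$
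For a 1-type $X$, we have $\operatorname{colim}_XM=\pi_2\bigvee_XK(M,2)$.

## 3. Eventual connectivity

A *system* consists of a type of *states*, a type of *moves* at each state $s$, and a state $s^\mu$ for each move $\mu$ at $s$. A *run* from $s$ is a finite, possibly empty, sequence of consecutive moves starting at $s$.

A *diagram* $D$ over a system consists of types $D(s)$ and functions $D(s)\to D(s^\mu)$, written $d\mapsto d^\mu$. No relations are imposed. A run $\sigma$ acts by composition, $d\mapsto d^\sigma$. A *natural map* of diagrams is a family of functions $f$ with homotopies $f(d^\mu)=f(d)^\mu$. It is a *natural equivalence* if each function is an equivalence.

A diagram $D$ determines a new system. Its states are the pairs $(s,d)$ with $d:D(s)$. Its moves at $(s,d)$ are the moves at $s$, and $(s,d)^\mu=(s^\mu,d^\mu)$. We iterate this construction and name systems by listing their variables, often omitting $s$ from the types. For example:

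- If $E$ is a diagram over $(s,d)$, then $\sum_dE(d)$ is a diagram over $s$.
- The type $d=d'$ is a diagram over $(s,d,d')$, with moves acting by $\mathrm{ap}$.

Let $S^{-1}$ be empty and $S^{k+1}=\Sigma S^k$. A map $u:S^k\to T$ is *null* if there exists $t:T$ with $\prod_z(u(z)=t)$. For $k=-1$ this says that $T$ is merely inhabited. A pointed map is null exactly when its class in $\pi_k$ is trivial.

**Definition.** A map $u:S^k\to D(s)$ is *eventually null* if there exists a run $\sigma$ from $s$ such that $z\mapsto u(z)^\sigma$ is null. For $n\ge-2$, the diagram $D$ is *eventually $n$-connected* if every map $S^k\to D(s)$ is eventually null, for every state $s$ and every $-1\le k\le n$. For $n=-1$ we say *eventually inhabited*.

These are propositions. We use three immediate observations without comment.

- To prove that a map is eventually null, we may first make any run and carry all given data along it, since runs can be concatenated.
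- Eventual $n$-connectivity is invariant under natural equivalence, and holds if every $D(s)$ is contractible.
- It is preserved by reordering or regrouping the variables of the system, and by adding unused variables. These operations change neither the runs nor their action on $D$.

For $u:S^{k+1}\to T$, let $u^\flat:S^k\to(u(\mathsf N)=u(\mathsf S))$ be the map $z\mapsto\mathrm{ap}_u(\mathsf{merid}\,z)$. By suspension induction, a null-homotopy of $u$ consists of a point $t$, paths $\alpha:u(\mathsf N)=t$ and $\beta:u(\mathsf S)=t$, and identifications $u^\flat(z)\cdot\beta=\alpha$. Contracting the pair $(t,\beta)$ shows that
$$u\text{ is null}\iff u^\flat\text{ is null}.\tag{1}$$
Moreover $(g\circ u)^\flat\sim\mathrm{ap}_g\circ u^\flat$, and every map $S^k\to(a=b)$ is homotopic to some $u^\flat$. This proves the following.

**Lemma 3.1.** For $n\ge-1$, a diagram $D$ is eventually $n$-connected if and only if it is eventually inhabited and $d=d'$ is eventually $(n-1)$-connected over $(s,d,d')$. ∎

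**Lemma 3.2.** Let $Y_0\to Y_1\to\cdots$ be a sequence of types. If $u:S^k\to Y_0$ becomes null in the colimit, then it becomes null in some $Y_j$.

*Proof.* For $k=-1$, every point of the colimit merely comes from some $Y_j$. For the inductive step, apply the hypothesis to $u^\flat$, using (1) and (F4). ∎

Let $E$ be a diagram over $(s,d)$. The type $e=_\pi e'$ of dependent paths over $\pi:d=d'$ is a diagram over $(s,d,e,d',e',\pi)$. The action of a move is defined by path induction on $\pi$, and is $\mathrm{ap}$ when $\pi$ is $\mathrm{refl}$. The usual equivalence
$$\textstyle\big((d,e)=(d',e')\big)\simeq\sum_{\pi:d=d'}(e=_\pi e')\tag{2}$$
is natural, by path induction.

**Lemma 3.3.** Suppose $E$ is eventually $n$-connected over $(s,d)$. Then $D$ is eventually $n$-connected if and only if $T=\sum_dE(d)$ is.

*Proof.* We use induction on $n$, for all systems at once. The case $n=-2$ is vacuous. Let $n\ge-1$. Since $E$ is eventually inhabited, $T$ is eventually inhabited if and only if $D$ is.

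The diagram $e=_\pi e'$ is eventually $(n-1)$-connected. Indeed, to check this at a given state we may assume by path induction that $\pi$ is $\mathrm{refl}$. Moves preserve $\mathrm{refl}$, so the claim follows from Lemma 3.1 for $E$.

By (2) and the inductive hypothesis, the identity diagram of $T$ is eventually $(n-1)$-connected if and only if $d=d'$ is so over $(s,d,e,d',e')$. This is equivalent to the same assertion over $(s,d,d')$, because from any state $(s,d,d')$ two runs supply $e$ and $e'$. Now apply Lemma 3.1. ∎

## 4. Stability under pushout

A *span* $(B,C,A)$ consists of types $B,C$ and a family of types $A(b,c)$. Its pushout $D$ has constructors $\mathrm{inl}$, $\mathrm{inr}$ and $\mathrm{glue}:A(b,c)\to(\mathrm{inl}\,b=\mathrm{inr}\,c)$.

In a *span of diagrams*, $B$ and $C$ are diagrams over $s$, and $A$ is a diagram over $(s,b,c)$. The pushouts then form a diagram, and $\mathrm{inl}$ and $\mathrm{inr}$ commute judgmentally with moves. So moves act by $\mathrm{ap}$ on $\mathrm{inl}\,b=d$ and on $\mathrm{inr}\,c=d$. For $\gamma:\mathrm{inr}\,c=d$, the computation rule for $\mathrm{glue}$ gives
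$$(\mathrm{glue}(a)\cdot\gamma)^\mu=\mathrm{glue}(a^\mu)\cdot\gamma^\mu.\tag{3}$$

For $d:D$, the *fibre span* at $d$ is
$$\textstyle B_d=\sum_b(\mathrm{inl}\,b=d),\qquad C_d=\sum_c(\mathrm{inr}\,c=d),$$
$$\textstyle A_d\big((b,\beta),(c,\gamma)\big)=\sum_{a:A(b,c)}\big(\mathrm{glue}(a)\cdot\gamma=\beta\big).$$
By flattening, its pushout is $\sum_{d'}(d'=d)$, which is contractible.

**Theorem 4.1.** Let $(B,C,A)$ be a span of diagrams with pushout $D$. Suppose that $\sum_cA(b,c)$ is eventually $n$-connected over $(s,b)$. Then:

- $(\mathrm I_n)$ If every $D(s)$ is contractible, then $C$ is eventually $n$-connected.
- $(\mathrm{II}_n)$ In general, $\sum_c(\mathrm{inr}\,c=d)$ is eventually $n$-connected over $(s,d)$.

*Proof.* Both statements are quantified over all systems and spans in a fixed universe, and both are vacuous for $n=-2$. We prove $\mathrm I_n\Rightarrow\mathrm{II}_n$ and $\mathrm{II}_{n-1}\Rightarrow\mathrm I_n$.

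**$\mathrm I_n$ implies $\mathrm{II}_n$.** By (3), the fibre spans form a span of diagrams over $(s,d)$. Its pushouts are contractible. The projection
$$\textstyle\sum_{(c,\gamma)}A_d\big((b,\beta),(c,\gamma)\big)\to\sum_cA(b,c)$$
commutes with moves. It is an equivalence because $\sum_\gamma(\mathrm{glue}(a)\cdot\gamma=\beta)$ is contractible. So $\mathrm I_n$ applies, and $C_d$ is eventually $n$-connected.

**$\mathrm{II}_{n-1}$ implies $\mathrm I_n$, for $n\ge-1$.** Since $D(s)$ is inhabited, there exists a point of $B(s)$ or of $C(s)$. A point of $B(s)$ eventually yields a point of $C$, by the hypothesis on $A$. So $C$ is eventually inhabited.

For the rest of this proof, call a diagram *good* if it is eventually $(n-1)$-connected. By Lemma 3.1, it remains to show that $c_0=c$ is good over $(s,c_0,c)$. Every system below begins with the variables $(s,c_0)$, which we suppress.

A *bridge* consists of a diagram $Q(b)$ over $b:B$, a diagram $V(c)$ over $c:C$, and a diagram $P_a(q,v)$ over $(b,c,a,q,v)$. Here $a:A(b,c)$, $q:Q(b)$ and $v:V(c)$. We require two conditions:

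- (L) $\sum_vP_a(q,v)$ is good over $(b,c,a,q)$.
- (R) $\sum_qP_a(q,v)$ is good over $(b,c,a,v)$.

*Step 1: an initial bridge.* Put
$$Q_0(b)=A(b,c_0),\qquad V_0(c)=(c_0=c),\qquad P_a(q,v)=(q=_va),$$
where the dependent path is taken in the family $A(b,-)$. The type in (R) is contractible. By (2), the type in (L) is naturally equivalent to the identity type $(c_0,q)=(c,a)$ in $\sum_{c'}A(b,c')$. It is good by the hypothesis and Lemma 3.1.

*Step 2: modifying a bridge.* This is one step of Wärn's zigzag construction. Given a bridge $(Q,V,P)$, let $V'(c)$ be the pushout of the following span of diagrams over $c$:
$$\textstyle\Big(\sum_b\sum_{a:A(b,c)}Q(b),\quad V(c),\quad\big((b,a,q),v\big)\mapsto P_a(q,v)\Big).$$
Put $f_a(q)=\mathrm{inl}(b,a,q)$ and $P'_a(q,z)=(f_a(q)=z)$ for $z:V'(c)$. Condition (L) is the hypothesis of $\mathrm{II}_{n-1}$ for this span. Hence
$$\textstyle\sum_v(\mathrm{inr}\,v=z)\text{ is good over }(c,z).\tag{4}$$

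We claim that $(Q,V',P')$ is a bridge. Condition (L) holds because $\sum_z(f_a(q)=z)$ is contractible. For (R), consider these two diagrams over $(b,c,a,z)$:
$$\textstyle T_1=\sum_{(v,\gamma):\sum_v(\mathrm{inr}\,v=z)}\ \sum_qP_a(q,v),\qquad T_2=\sum_{(q,\beta):\sum_q(f_a(q)=z)}\ \sum_vP_a(q,v).$$
The diagram $T_1$ is good by (4), the old condition (R), and Lemma 3.3. The map
$$(v,\gamma,q,p)\mapsto(q,\ \mathrm{glue}(p)\cdot\gamma,\ v,\ p)$$
is an equivalence $T_1\to T_2$, and it is natural by (3). So $T_2$ is good. By the old condition (L) and the other direction of Lemma 3.3, $\sum_q(f_a(q)=z)$ is good. This proves the claim.

We also record the following, for $k\le n-1$ and $u:S^k\to V(c)$:
$$\mathrm{inr}\circ u\text{ eventually null}\ \Longrightarrow\ u\text{ eventually null}.\tag{5}$$
Indeed, after a run there is a homotopy from $\mathrm{inr}\circ u$ to a constant $z$. It lifts $u$ to $\sum_v(\mathrm{inr}\,v=z)$. The lift is eventually null by (4), and hence so is its projection $u$.

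*Step 3: iteration.* The definition of a bridge is symmetric in $B$ and $C$, and Step 2 used no hypothesis on $A$. So there is a mirror-image step, which keeps $V$ and replaces $Q$.

Define bridges $(Q_j,V_j,P_j)$ by recursion on $j$. Start from Step 1, and pass from $j$ to $j+1$ by applying Step 2 and then its mirror image. We get maps $\mathrm{inr}:V_j(c)\to V_{j+1}(c)$ and $\mathrm{inr}:Q_j(b)\to Q_{j+1}(b)$. For $a:A(b,c)$ we also get
$$f_a:Q_j(b)\to V_{j+1}(c),\qquad g_a:V_{j+1}(c)\to Q_{j+1}(b),$$
where $g_a$ is the mirror image of $f_a$. The paths $\mathrm{glue}(\mathrm{refl})$ give homotopies $g_af_a\sim\mathrm{inr}$ and $f_ag_a\sim\mathrm{inr}$.

*Step 4: the colimit at one state.* Fix $(s,c_0)$. No compatibility with moves is needed in this step. Let $Q_\infty(b)$ and $V_\infty(c)$ be the sequential colimits along $\mathrm{inr}$. For $a:A(b,c)$, applying (F4) to
$$Q_0(b)\xrightarrow{f_a}V_1(c)\xrightarrow{g_a}Q_1(b)\xrightarrow{f_a}V_2(c)\to\cdots$$
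gives an equivalence $Q_\infty(b)\simeq V_\infty(c)$. By univalence, these equivalences define a family $\Phi$ over $D(s)$ with $\Phi(\mathrm{inl}\,b)=Q_\infty(b)$ and $\Phi(\mathrm{inr}\,c)=V_\infty(c)$.

Let $\iota:(c_0=c)\to V_\infty(c)$ be the inclusion of stage $0$. By path induction,
$$\iota(v)=\mathrm{transport}^\Phi\big(\mathrm{ap}_{\mathrm{inr}}(v),\ \iota(\mathrm{refl})\big).$$
Thus $\iota$ factors through $\mathrm{inr}\,c_0=\mathrm{inr}\,c$. This type is contractible because $D(s)$ is.

*Conclusion.* Let $u:S^k\to(c_0=c)$ with $k\le n-1$. By Step 4, $\iota\circ u$ is null. By Lemma 3.2, $u$ becomes null in some $V_j(c)$. Applying (5) $j$ times shows that $u$ is eventually null. ∎

## 5. Proof of Theorem A and Corollary B

Fix a span of types $(B,C,A)$ with pushout $D$, and fix a system. For each $c:C$, let $F(-,c)$ be a diagram that is eventually $n$-connected for every $n$. Let $D^F(s)$ be the pushout of
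$$\textstyle\Big(B,\quad\sum_cF(s,c),\quad\big(b,(c,i)\big)\mapsto A(b,c)\Big).$$
This is a diagram, with moves acting trivially on $B$, $C$ and $A$. Projection gives maps $\varphi_s:D^F(s)\to D$.

**Lemma 5.1.** If $D$ is contractible, then $D^F$ is eventually $n$-connected for every $n$.

*Proof.* Put $K(c)=\sum_bA(b,c)$. Let $J(s,c)=K(c)*F(s,c)$ be the join, that is, the pushout of the span $(K(c),F(s,c),1)$ over $(s,c)$.

By $\mathrm{II}_n$, the fibres of $\mathrm{inr}:F\to J$ are eventually $n$-connected. Their total space is naturally equivalent to $F$ by projection. So $J$ is eventually $n$-connected over $(s,c)$, by Lemma 3.3.

There is a map from the span defining $J(s,c)$ to the span defining $D^F(s)$. It sends $(b,a)$ to $b$, sends $i$ to $(c,i)$, and sends the edge between $(b,a)$ and $i$ to $a$. It commutes with moves, so it induces a natural map $\kappa_c:J(s,c)\to D^F(s)$. At each state, consider
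$$
\begin{array}{ccccc}
\sum_cK(c)\times F(s,c)&\to&\sum_cF(s,c)&&\\
\downarrow&&\downarrow&&\\
\sum_cK(c)&\to&\sum_cJ(s,c)&\to&C\\
\downarrow&&\ \downarrow{\scriptstyle\kappa}&&\\
B&\to&D^F(s)&&
\end{array}
$$
The upper square is a pushout because $\sum_c$ preserves pushouts. The tall rectangle is the pushout defining $D^F(s)$. Hence the lower square is a pushout. Pasting again, the pushout of $C\leftarrow\sum_cJ(s,c)\to D^F(s)$ is $D$.

Therefore the span of diagrams
$$\textstyle\Big(C,\quad D^F,\quad(c,t)\mapsto\sum_{z:J(s,c)}(\kappa_c(z)=t)\Big)$$
has contractible pushouts. Here moves act on the last family through the naturality homotopy of $\kappa_c$. The sum of that family over $t$ is naturally equivalent to $J(s,c)$ by projection. Now $\mathrm I_n$ gives the result. ∎

**Proposition 5.2.** Let $D$ be arbitrary and let $s$ be a state.

1. If $u:S^k\to D^F(s)$ and $\varphi_s\circ u$ is null, then $u$ is eventually null.
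2. Let $b_0:B$ and $k\ge1$, and use $\mathrm{inl}\,b_0$ as base point. For every $\alpha:\pi_kD$ there exists a run $\sigma$ such that $\alpha$ is in the image of $\pi_kD^F(s^\sigma)$.

*Proof.* For $d:D$, apply the construction above to the fibre span $(B_d,C_d,A_d)$, with $F$ pulled back to $C_d$. Call the resulting diagram $T_d$. By Lemma 5.1, it is eventually $n$-connected for every $n$.

Forgetting the paths to $d$ is a map of spans that commutes with moves. It induces a natural map $T_d\to D^F$. At each state, the flattening lemma for the family $t\mapsto(\varphi_s(t)=d)$ identifies this map with the inclusion of the fibre of $\varphi_s$ over $d$.

(1) A null-homotopy of $\varphi_s\circ u$ lifts $u$ to some $T_d(s)$. The lift is eventually null, so $u$ is too.

(2) Put $d_0=\mathrm{inl}\,b_0$ and $t_0=\mathrm{inl}(b_0,\mathrm{refl}):T_{d_0}(s)$. Moves preserve $t_0$. The connecting map $\partial_s:\Omega D\to T_{d_0}(s)$ of the fibration $\varphi_s$ is given by transporting $t_0$ in the family $d\mapsto T_d(s)$. A run acts on this family by a fibrewise map, which commutes with transport. Hence $\partial_{s^\sigma}(\omega)=\partial_s(\omega)^\sigma$.

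Represent $\alpha$ by a pointed map $u:S^{k-1}\to\Omega D$. Since $\partial_s\circ u$ is eventually null, $\partial_{s^\sigma}\circ u$ is null for some $\sigma$. The long exact sequence of $\varphi_{s^\sigma}$ shows that $\alpha$ lifts. ∎

### Proof of Theorem A(1)

Take as states the objects $\xi$ of $HX$, and as moves the morphisms out of $\xi$. Put
$$\textstyle B=1,\qquad C=\sum_xY_x,\qquad A\big(*,(x,y)\big)=(y_x=y),\qquad F\big(\xi,(x,y)\big)=\sum_i(\xi(i)=x).$$
We check that every map $S^k\to F(\xi,(x,y))$ is eventually null.

- For $k=-1$, append $x$ to the list $\xi$.
- For $k=0$, we have indices $i,i'$ with $\xi(i)=x=\xi(i')$. Then $\xi$ factors through the finite set obtained by identifying $i$ with $i'$. This move makes the two elements of $F$ equal, because $X$ is a set.
- For $k\ge1$, the map is already null, because $S^k$ is connected and $F(\xi,(x,y))$ is a set.

We have $D\simeq\bigvee_XY$. Contracting $x$ together with the path $\xi(i)=x$ gives $D^F(\xi)\simeq\bigvee_iY_{\xi(i)}$. Under these equivalences, the moves and the maps $\varphi_\xi$ are the maps induced by the inclusions of summands.

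Proposition 5.2(2), applied at the empty list, shows that the map in A(1) is surjective. By (F6), an element of its kernel is represented at some $\xi$. By Proposition 5.2(1), the representative is killed by a composite of morphisms of $HX$. So the kernel is trivial. ∎

### Proof of Theorem A(2)

Let $Z$ and $Z'$ be pointed and $(m-1)$-connected. The two collapse maps out of $Z\vee Z'$ are $(m-1)$-connected, and their pushout is contractible. By (F2), the map $Z\vee Z'\to Z\times Z'$ is $(2m-2)$-connected.

By induction on the number of summands, $\bigoplus_i\pi_kY_{\xi(i)}\to\pi_k\bigvee_iY_{\xi(i)}$ is an isomorphism in the stated range. It is natural in $\xi$, as one checks on summands. Take the colimit over $HX$, and use A(1) and (F6). ∎

### Proof of Theorem A(3)

The map in question is the colimit, over $j$ with $n+j\ge2$, of
$$\textstyle\theta^j:\bigoplus_x\pi_{n+j}E_x^j\to\pi_{n+j}E^j.$$
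Fix such a $j$. For $t\ge0$, consider
$$\textstyle\eta_t:\bigoplus_x\pi_{n+j+t}\Sigma^tE_x^j\to\pi_{n+j+t}\Sigma^tE^j.$$
The transition from $\theta^j$ to $\theta^{j+t}$ factors through $\eta_t$: first apply the suspension homomorphism $t$ times, then apply the iterated adjoint structure maps $\Sigma^tE_x^j\to E_x^{j+t}$ and $\Sigma^tE^j\to E^{j+t}$.

By (F5), $\Sigma^tE^j$ is the wedge of the $(t-1)$-connected types $\Sigma^tE_x^j$. So $\eta_t$ is an isomorphism for $t=n+j+2$, by A(2). It follows that every element of $\ker\theta^j$ dies at stage $j+t$. It also follows that every element of $\pi_{n+j}E^j$ is carried into the image of $\theta^{j+t}$. Hence the colimit of the $\theta^j$ is bijective. ∎

### Proof of Corollary B

For (1), A(2) gives
$$\textstyle\pi_{n+m}\bigvee_xK(M_x,m)\cong\bigoplus_x\pi_{n+m}K(M_x,m)=0$$
whenever $n\ge1$ and $m\ge n+2$.

For (2), let $K$ be a prespectrum, so that $\tilde H_n(Y;K)=\operatorname{colim}_j\pi_{n+j}(Y\wedge K^j)$. By (F5), A(3) applies to $E_x^j=Y_x\wedge K^j$ and $E^j=(\bigvee_XY)\wedge K^j$.

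Graham uses the formula $\operatorname{colim}_j\pi^s_{n+j}(Y\wedge K^j)$ instead. Stable homotopy groups are additive by A(3) applied to suspension prespectra. So each term of his colimit is additive in $Y$ by (F5), and hence so is the colimit. ∎

## 6. Derived colimits over 1-types

Let $X$ be a 1-type, and write $W_m(M)=\bigvee_xK(M_x,m)$. This type is $(m-1)$-connected by (F5). For $m\ge2$, the construction $K(-,m)$ is functorial and takes short exact sequences to fibre sequences [BvDR; CF, §2.2]. For $c:\|X\|_0$, let $X_c$ be the corresponding component.

**Lemma 6.1.** Let $n\ge0$.

1. $H_n(X;M)\cong\pi_{n+m}W_m(M)$ for $m\ge n+2$. In particular, $H_0(X;M)\cong\operatorname{colim}_XM$.
2. A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
$$H_{n+1}(X;M)\to H_{n+1}(X;M'')\to H_n(X;M')\to H_n(X;M)\to H_n(X;M'').$$
3. $H_n(X;M)\cong\bigoplus_{c:\|X\|_0}H_n(X_c;M)$.
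4. For $x_0:X$ and an abelian group $N$, put $(\operatorname{Ind}N)_x=\bigoplus_{x_0=x}N$. Then $H_n(X;\operatorname{Ind}N)=0$ for $n\ge1$.

*Proof.* (1) The map $W_m\to\Omega\Sigma W_m$ is $(2m-2)$-connected by (F2). The maps $\Sigma K(M_x,m)\to K(M_x,m+1)$ are $2m$-connected by (F3). By (F5), so is $\Sigma W_m\to W_{m+1}$. Thus the sequence defining $H_n$ is constant once $n+m\le2m-2$. The statement about $H_0$ follows from (F6).

(2) Take $m\ge n+3$, and let $Z$ be the cofibre of $W_m(M')\to W_m(M)$. By (F3) and (F5), the map $Z\to W_m(M'')$ is $(2m-1)$-connected.

The map $W_m(M')\to W_m(M)$ is $(m-2)$-connected, and $W_m(M')\to1$ is $(m-1)$-connected. By (F2), the map from $W_m(M')$ to the fibre of $W_m(M)\to Z$ is $(2m-3)$-connected. The long exact sequence of $W_m(M)\to Z$ now gives the claim, using (1).

(3) Write $W_m(M)=\bigvee_c\bigvee_{x:X_c}K(M_x,m)$, and apply Theorem A(2) with $m=n+2$.

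(4) Let $m=n+2$. Since $x_0=x$ is a set, Theorem A(2) shows that the canonical map
$$\textstyle\bigvee_{x_0=x}K(N,m)\to K\big((\operatorname{Ind}N)_x,m\big)$$
is an isomorphism on $\pi_k$ for $k\le2m-2$. The target has $\pi_{2m-1}=0$, so the map is $(2m-2)$-connected by (F1).

Take the wedge over $x:X$. Since $\sum_x(x_0=x)$ is contractible, we obtain a $(2m-2)$-connected map $K(N,m)\to W_m(\operatorname{Ind}N)$. Now apply (1). ∎

This already identifies synthetic and algebraic group homology.

**Corollary 6.2.** For every group $G$ and $G$-module $M$, the group $H_n(BG;M)$ is isomorphic to the $n$-th homology of the bar complex $\mathbb Z[G^\bullet]\otimes M$.

*Proof.* The bar resolution of $M$ has terms $\operatorname{Ind}(\mathbb Z[G^j]\otimes M)$, and it is exact by its explicit contracting homotopy. Its terms have no higher homology by Lemma 6.1(4), and their coinvariants form the bar complex. Split the resolution into short exact sequences and shift dimensions using Lemma 6.1(2). ∎

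## 7. Proof of Theorem C

The functor $\operatorname{colim}_X$ is a left adjoint, so it is exact precisely when it preserves monomorphisms. The implication (d)⇒(a) holds because $\mathrm{Mod}_R$ satisfies AB5 [Fla]. We prove (c)⇒(d), then (a)⇒(c), and finally (a)⇔(b).

### (c) implies (d)

Let $\mathcal A$ be as in (d). First suppose that $X$ is connected. Existence and exactness of colimits are propositions, so we may choose $x:X$. Put $G=\pi_1(X,x)$. A cocone on $M:X\to\mathcal A$ is a $G$-invariant map out of $M_x$. So $\operatorname{colim}_XM$ exists, and it is the cokernel of the map $\bigoplus_GM_x\to M_x$ with components $g-1$.

Consider the set of homomorphisms $\phi:\Gamma\to G$ with $\Gamma$ finite and $|\Gamma|$ a unit in $R$. Preorder it by inclusion of images. It contains the trivial homomorphism, and it is directed by (c).

For each such $\phi$, let $M_\phi$ be the cokernel of the map $\bigoplus_\Gamma M_x\to M_x$ with components $\phi(\gamma)-1$. These quotients of $M_x$ form a filtered diagram. A cocone on it is a map out of $M_x$ that is invariant under every $\operatorname{im}\phi$. By (c), this means invariant under $G$. Therefore
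$$\operatorname{colim}_XM\cong\operatorname{colim}_\phi M_\phi,$$
naturally in $M$.

The endomorphism $e=|\Gamma|^{-1}\sum_\gamma\phi(\gamma)$ of $M_x$ is idempotent and natural in $M$. A map $h$ out of $M_x$ is invariant under $\operatorname{im}\phi$ if and only if $he=h$. Thus $M\mapsto M_\phi$ is a retract of the exact functor $M\mapsto M_x$, and so it is exact. By AB5, $\operatorname{colim}_X$ is exact.

For general $X$, the universal property gives $\operatorname{colim}_XM=\bigoplus_{c:\|X\|_0}\operatorname{colim}_{X_c}M$. Each component satisfies (c), and the outer coproduct is exact by Flaten's theorem.

### (a) implies (c)

Fix $x$ and $g_1,\dots,g_r$ in $G=(x=x)$, and put $g_0=1$.

*An invariant element.* Let $P_y$ be the free $R$-module on the set $x=y$. By path induction, the augmentations $\varepsilon:P_y\to R$ exhibit $R$ as $\operatorname{colim}_XP$.

Define $\delta:P\to P^r$ on generators by $h\mapsto(g_ih-h)_{1\le i\le r}$. Then $\operatorname{colim}_X\delta=0$. By exactness, $\operatorname{colim}_X\ker\delta\to R$ is surjective. So $1$ is a finite sum of elements $\varepsilon(a)$, with $a\in\ker\delta_y$ for various $y$.

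Each such $a$ is represented by a finite formal sum of paths. If the sum is empty, discard $a$. Otherwise it supplies a path $x=y$, along which we transport $a$ back to $x$. Adding the results, we obtain
$$\textstyle e=\sum_{j<N}r_jh_j\in R[G],\qquad\sum_jr_j=1,\qquad g_ie=e\ \text{ for all }i.$$

*Passing to a finite set.* Equality in $G$ and in $R$ need not be decidable, so we cannot use the support of $e$. Instead, regard $(i,j)\mapsto g_ih_j$ as an object of $HG$. By (F6), the equations $g_ie=e$ hold at some stage of the filtered colimit defining $R[G]$. So there exist a finite set $Z$, a map $v:Z\to G$, and elements $[i,j]\in Z$ with $v[i,j]=g_ih_j$, such that
$$\textstyle w:=\sum_jr_j\,[i,j]\ \in R^Z$$
is independent of $i\in\{0,\dots,r\}$.

Suppose that $[i,j]=[i,j']$ but $[i',j]\ne[i',j']$ for some indices. Cancellation in $G$ gives $h_j=h_{j'}$, so $v[i',j]=v[i',j']$. We may therefore identify these two elements of $Z$ and keep all the properties above. The condition is decidable, and each identification decreases $|Z|$. So we may assume that, for every $i$,
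$$[i,j]=[i,j']\iff[0,j]=[0,j'].$$

Let $Z_0=\{[0,j]:j<N\}$. The rule $\tau_i[0,j]=[i,j]$ now defines injections $\tau_i:Z_0\to Z$, and
$$v(\tau_iz)=g_i\,v(z),\qquad w(\tau_iz)=w(z).$$
The second equation holds because both sides equal the sum of the $r_j$ with $[0,j]=z$.

*Orbits.* Form the finite graph on $Z$ with an edge from $z$ to $\tau_iz$ for each $z\in Z_0$ and each $i$. The function $w$ has a constant value $w_O$ on each component $O$, and it vanishes outside $Z_0$. Summing over $Z$ gives
$$\textstyle1=\sum_{O\subseteq Z_0}|O|\,w_O.\tag{6}$$
Since $0\ne1$, the finite list of components contained in $Z_0$ is nonempty. Let $Z'$ be their union.

Each $\tau_i$ restricts to an injection of $Z'$ into itself, hence to a permutation. Let $\Pi$ be the finite permutation group they generate. Its orbits are the components appearing in (6).

For each $\pi\in\Pi$ there is a unique $\phi(\pi)\in G$ with $v(\pi z)=\phi(\pi)v(z)$ for all $z\in Z'$. Existence follows by writing $\pi$ as a word in the $\tau_i^{\pm1}$. Uniqueness holds because $Z'$ is inhabited. Thus $\phi$ is a homomorphism, $\phi(\tau_i)=g_i$, and $\phi$ kills every point stabiliser.

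The point stabilisers generate a decidable normal subgroup of $\Pi$. Let $\Gamma$ be the quotient. It is a finite group through which $\phi$ factors. By the orbit–stabiliser theorem, $|\Gamma|$ divides every $|O|$ in (6). Hence $|\Gamma|$ is a unit in $R$, which proves (c).

### (a) is equivalent to (b)

Colimits of $R$-modules are computed on underlying abelian groups. So (b) implies (a), by Lemma 6.1(2) with $n=0$.

Assume (a). Every component of $X$ satisfies (c), and hence (a). By Lemma 6.1(3) we may assume that $X$ is connected. Since (b) is a proposition, we may choose $x_0:X$.

For $M:X\to\mathrm{Mod}_R$, transport defines a surjection $\operatorname{Ind}M_{x_0}\to M$ of families of $R$-modules. Let $M'$ be its kernel. Parts (2) and (4) of Lemma 6.1 give
$$H_1(X;M)\cong\ker\big(\operatorname{colim}_XM'\to\operatorname{colim}_X\operatorname{Ind}M_{x_0}\big),$$
$$H_{n+1}(X;M)\cong H_n(X;M')\qquad(n\ge1).$$
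The first group is zero by (a). Induction on $n$, for all $M$ at once, proves (b). ∎
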